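\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\popo}{\mathbb{P}^1\times\mathbb{P}^1}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Symbolic powers and resurgences]{Symbolic powers and resurgences of ideals of general points in $\popo$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guardo, Harbourne and Van Tuyl showed that all symbolic powers of the ideal $I$ of $s$ general points of $\popo$ are ordinary powers exactly when $s\in\{1,2,3,5\}$. We find all pairs $(s,m)$ with $I^{(m)}=I^m$. For very general complex points we compute the asymptotic resurgence of $I$ for every $s\neq10$, and the resurgence for $s\le8$ and for all $s\ge10^4$. One ingredient is a lower order term in the recently proved Nagata inequality.
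\end{abstract}

\maketitle

\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}

\section{Introduction}

The containment problem asks for which $m$ and $r$ a homogeneous ideal $I$ satisfies $I^{(m)}\subseteq I^r$. The \emph{resurgence} \cite{BH} and the \emph{asymptotic resurgence} \cite{GHVT2} measure the answer:
\begin{align*}
\rho(I)&=\sup\{m/r: I^{(m)}\not\subseteq I^r\},\\
\rho_a(I)&=\sup\{m/r: I^{(mt)}\not\subseteq I^{rt}\text{ for all }t\gg0\}.
\end{align*}
Let $\alpha(I)$ be the least degree of a nonzero form in $I$, and let $\gamma(I)=\lim\alpha(I^{(m)})/m$. Then $\alpha(I)/\gamma(I)\le\rho_a(I)\le\rho(I)$ by \cite[Theorem 1.2]{GHVT2}.

We take $I$ to be the bigraded ideal of $s$ general points of $\popo$, which is also the ideal of $s$ skew lines in $\mathbb P^3$. Guardo, Harbourne and Van Tuyl \cite{GHVT} proved that $I^{(m)}=I^m$ for all $m$ if and only if $s\in\{1,2,3,5\}$; in those cases $\rho(I)=1$. They also computed $\gamma(I)$ for $s\le8$. For $s=4$, the case of four general lines, their computer experiments indicated that $I^{(2)}=I^2$ and $\rho(I)=9/8$ \cite{GHVT,GHVT2}. Arithmetically Cohen--Macaulay sets of points, which are not general, are treated in \cite{C+}.

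OpenAI has recently proved Nagata's conjecture and the qualitative Nagata--Biran conjecture \cite{O1,O2}; see also \cite{Te,It}. Bruce's explicit version \cite[Corollary C]{Br} gives $\gamma(I)=\sqrt{2s}$ for $s\ge8$ very general points. This does not determine $\rho_a(I)$, which is often larger than $\alpha(I)/\gamma(I)$. We know of no value of $s$ outside $\{1,2,3,5\}$ for which $\rho(I)$ or $\rho_a(I)$ has been determined.

Our first result holds over any algebraically closed field.

\begin{theorem}\label{thm1}
Let $I$ be the ideal of $s$ general points of $\popo$ and let $m\ge2$. Then $I^{(m)}=I^m$ if and only if $s\in\{1,2,3,5\}$ or $(s,m)=(4,2)$. If $s=4$, then $I^{(m)}\subseteq I^r$ if and only if $8m\ge9r-2$.
\end{theorem}

To state the second, put $\delta(a,b)=\max\{0,(a+1)(b+1)-s\}=\dim I_{(a,b)}$. Let $\tau_s(p,q)$ be the least $t$ with $\sum_{pa+qb\le t}\delta(a,b)\ge3$. For $s\ge8$ set
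\[
\mu_s=\max\Big\{\frac{\tau_s(p,q)}{\sqrt{2spq}}\ :\ p,q\in\mathbb Z,\ 2\le p\le q,\ 2pq\le s\Big\}.
\]
For example, $\mu_{11}=6/\sqrt{22}$, $\mu_{13}=15/\sqrt{156}$ and $\mu_{16}=5/4$. Lemma \ref{tau} gives $\sqrt2(1-1/\sqrt s)<\mu_s<\sqrt2$.

\begin{theorem}\label{thm2}
Let $I$ be the ideal of $s$ very general points of $\popo$ over $\mathbb C$.
\begin{itemize}
\item[(a)] For $s=4,6,7,8$, both $\rho(I)$ and $\rho_a(I)$ equal $9/8$, $7/6$, $39/35$, $5/4$ respectively.
\item[(b)] If $s\ge8$ and $s\ne10,14$, then $\rho_a(I)=\mu_s$. If $s=14$, then $\rho_a(I)=9/\sqrt{56}$. In all these cases $I^{(m)}\subseteq I^r$ whenever $m\ge\rho_a(I)(r+4)$. If $s=10$, then $1.1866<\rho_a(I)<1.1879$.
\item[(c)] If $s\ge10^4$, then $I^{(m)}\subseteq I^r$ whenever $m\ge\mu_sr$, and $\rho(I)=\mu_s$.
\end{itemize}
\end{theorem}

Both theorems are proved at the end of Section \ref{sect3}. For part (c) Nagata's inequality is not enough for our argument, and we sharpen it in Corollary \ref{nagata}. A special case is that $\alpha(I^{(m)})\ge(m+\frac18)\sqrt{2s}$ for $s\ge10^4$ and $m\ge7$.

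Two questions are left open. We do not determine $\rho(I)$ for $9\le s<10^4$, although we expect it to equal $\rho_a(I)$. For $s=10$ we do not prove the expected value $\rho_a(I)=13/\sqrt{120}$.

\renewcommand{\thetheorem}{\thesubsection.\arabic{theorem}}

\section{Background}\label{sect2}

\subsection{Points in $\popo$ and divisors on their blow up}
Let $R=\mathbb K[x_0,x_1,y_0,y_1]$ be the bigraded coordinate ring, $Z$ the set of $s$ points, and $X$ the blow up of $Z$. Let $H$ and $V$ be the classes of bidegrees $(1,0)$ and $(0,1)$, and let $E=E_1+\dots+E_s$ be the exceptional divisor. We write $(a,b;c)$ for $aH+bV-cE$, or $(D;c)$ when $D=(a,b)$. Thus
\[
(a,b;c)\cdot(a',b';c')=ab'+a'b-scc',\qquad I^{(m)}_{(i,j)}=H^0(X,(i,j;m)).
\]
Note that $H^1(X,(a,b;0))=0$ if $a,b\ge-1$. By duality, $H^2(X,(a,b;c))=0$ if $a\ge-1$ or $b\ge-1$. Bidegrees are compared coordinatewise.

\begin{lemma}\label{thin}
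If $\min(i,j)\le m$, then $I^{(m)}_{(i,j)}=(I^m)_{(i,j)}$.
\end{lemma}

\begin{proof}
Say $j\le m$. If $j<m$, every form in $I^{(m)}_{(i,j)}$ is divisible by the form spanning $I_{(s,0)}$, and we use induction on $m$.

For $j=m$, consider the $\mathbb K[x_0,x_1]$-modules $M_m=\bigoplus_iI^{(m)}_{(i,m)}$. The module $M_1$ is free of rank two, so $\operatorname{Sym}^mM_1$ is a free submodule of $M_m$. It suffices to check that the two agree in codimension one. Away from the first coordinates of the points of $Z$ this is clear. At a point with ideal $(x_0,y_0)$, both are locally spanned by the forms $y_0^l(x_0y_1)^{m-l}$.
\end{proof}

\begin{lemma}\label{reg}
Suppose $Z$ imposes independent conditions on forms of each of the bidegrees $D_1,\dots,D_r\ge(0,0)$. Then $I^{(r)}_d=(I^r)_d$ for $d=D_1+\dots+D_r+(r,r)$.
\end{lemma}

\begin{proof}
Twists are by $\OO(1,1)$. Call $\mathcal F$ regular if $H^1(\mathcal F(-1))=H^2(\mathcal F(-2))=0$. Such a sheaf is globally generated, and if $\mathcal M$ is the kernel of $H^0(\mathcal F)\otimes\OO\to\mathcal F$, then $\mathcal M(1)$ is regular. The sheaf $\mathcal F=\mathcal I_Z(D_r+(1,1))$ is regular, so there is an exact sequence
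\[
\OO(-2)^{\oplus}\to\OO(-1)^{\oplus}\to H^0(\mathcal F)\otimes\OO\to\mathcal F\to0 .
\]
By induction assume that $\mathcal E=\mathcal I_Z^{r-1}(d-D_r-(1,1))$ is regular. Tensoring with $\mathcal E$ gives a complex, exact off $Z$, which ends in a surjection $H^0(\mathcal F)\otimes\mathcal E\to\mathcal I_Z^r(d)$. Let $\mathcal K$ be its kernel. Sheaves of finite length have no higher cohomology, so the regularity of $\mathcal E$ gives $H^1(\mathcal K)=H^2(\mathcal K(-1))=0$. Hence the surjection is onto on global sections and $\mathcal I_Z^r(d)$ is regular, which completes the induction.
\end{proof}

For the rest of Section \ref{sect2}, the field is $\mathbb C$, the points are very general, and $s\ge7$. Let $\G$ be the multiset in which each $(a,b)\ge(1,1)$ occurs $\delta(a,b)$ times, with one exception: for even $s$, the bidegrees $(s/2,1)$ and $(1,s/2)$ occur three times rather than twice. Distinct elements of $\G$ may thus have the same bidegree.

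\begin{lemma}\label{bpf}
Let $D_1,D_2,D_3$ be distinct elements of $\G$, and let $C_k\in|(D_k;1)|$ be general. Then each $C_k$ is smooth and irreducible, $C_1\cap C_2$ is finite and disjoint from $E$, and $C_1\cap C_2\cap C_3=\varnothing$.
\end{lemma}

\begin{proof}
Let $B_k=\{F_k=0\}\subset\popo$ be the image of $C_k$. On a smooth curve of bidegree $D_1$, $s$ general points impose independent conditions in that bidegree. So the irreducible family of pairs $(Z,B_1)$ dominates $|\OO(D_1)|$, and $B_1$ is smooth and irreducible.

The family of triples $(Z,B_1,B_2)$ is irreducible of dimension
\[
2s+\delta(D_1)+\delta(D_2)-2=\dim|\OO(D_1)|+\dim|\OO(D_2)|.
\]
Since $B_1\ne B_2$, the curves determine $Z$ up to finitely many choices. Hence $(B_1,B_2)$ is a general pair of curves, and $W=B_1\cap B_2$ is a transversal intersection. This proves the first two claims. It also shows that $|(s/2,1;1)|$ is base point free for even $s$, since then $W=Z$.

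Relabel so that each coordinate of $D_3$ is at most the larger of the corresponding coordinates of $D_1$ and $D_2$. Then both coordinates of $D_3-D_1-D_2$ are negative, so $H^1(\OO(D_3-D_1-D_2))=0$. Suppose some point of $W\setminus Z$ is a base point of $I_{D_3}$. By the uniform position theorem \cite[Chapter III, \S1]{ACGH}, subsets of $W$ of equal size impose equally many conditions on forms of bidegree $D_3$. So all of $W$ consists of base points, and the Koszul complex gives
\[
I_{D_3}=F_1R_{D_3-D_1}+F_2R_{D_3-D_2}.\tag{$*$}
\]
If the three bidegrees are equal and $\delta(D_3)\ge3$, this is impossible. Thus $|(D;1)|$ is base point free whenever $D$ occurs at least three times in $\G$, and the lemma follows if some $D_k$ is of this kind.

Otherwise every $\delta(D_k)\le2$, so any two of the bidegrees are equal or incomparable. Then $(*)$ says that $\delta(D_3)$ is at most the number of $k\in\{1,2\}$ with $D_k=D_3$. This contradicts the choice of three distinct elements of $\G$.
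\end{proof}

A smooth curve $C$ in $|(a,b;1)|$ has genus $g=(a-1)(b-1)$, and $C^2=g+\delta(a,b)-2$. So $C^2<0$ only for odd $s$ and the classes $\Gamma=(\frac{s-1}2,1;1)$ and $\Gamma'=(1,\frac{s-1}2;1)$.

Let $N$ be the convex hull of $\G$. Its lattice points are exactly the bidegrees in $\G$. Cutting $N$ into unimodular triangles shows that each lattice point of $\ell N$ is a sum of $\ell$ vertices, with repetitions, of one such triangle.

\begin{lemma}\label{van}
Let $d$ be a lattice point of $\ell N+(1,1)$. If $s$ is odd, assume that $(d;\ell)$ meets $\Gamma$ and $\Gamma'$ nonnegatively. Then $H^1(X,(d;\ell))=0$.
\end{lemma}

\begin{proof}
Write $(d;\ell)=H+V+\sum(D_k;1)$ with the $D_k$ vertices of one unimodular triangle, and fix a smooth curve in each class that occurs. At most one of $\Gamma,\Gamma'$ occurs, since their difference is not primitive. Start from $H+V$ and add the curves one at a time, with the copies of $\Gamma$ or $\Gamma'$ last. It suffices to show that $H^1(C,\OO_C(G+C))=0$ each time a curve $C$ is added to the partial sum $G$.

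If $C$ is $\Gamma$ or $\Gamma'$, it is rational and $(G+C)\cdot C\ge(d;\ell)\cdot C\ge0$. If $C$ is another curve appearing for the first time, then $G|_C$ is effective, and $H^1(C,\OO_C(C))=0$ because $H^1(X,C)=0$. If it has appeared before, then $(G+C)\cdot C>2C^2\ge2g-2$.
\end{proof}

\subsection{Forms of small weight}
From now on in this section $s\ge8$, and we put $n=s+2$. For a nonzero weight $w=(p,q)\in\mathbb R^2_{\ge0}$ write $w(a,b)=pa+qb$. Let $\tau(w)$ be the third smallest value of $w$ on $\G$, and put $\tau(y)=\tau(1,y)$ for $y\ge1$. This is a piecewise linear function. Its \emph{corners} are $y=1$ and the points where its slope decreases.

Call $y$ \emph{admissible} if $y=q/p$ for integers $2\le p\le q$ with $2pq\le s$. For such $p,q$ we have $\tau_s(p,q)=p\,\tau(q/p)$. Indeed, $q/p\le s/8$, so $(\lfloor s/3\rfloor,2)$ has weight at most that of $(s/2,1)$, and the extra copies in $\G$ have no effect. Forms of bidegree $(a,0)$ or $(0,b)$ are too heavy to matter, by (b) below. Thus $\mu_s$ is the maximum of $\tau(y)/\sqrt{2sy}$ over admissible $y$.

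\begin{lemma}\label{tau}
\begin{itemize}
\item[(a)] $\tau(1)\ge2\sqrt n-2$, and $\tau(y)/\sqrt y\le\sqrt{4n+y}-\sqrt y$ for $y\le n/2$.
\item[(b)] $\tau(y)\le\lceil s/2\rceil+y$, with equality for $y\ge s/6+2$. In particular every corner is at most $s/6+2$.
\item[(c)] If $q/p$ is a corner in lowest terms with $p\ge2$, then $2pq\le\frac92\sqrt n+9$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $t$ be an integer with $(t+2)^2<4n$. An element of $\G$ with $a+b\le t$ must have $(a+1)(b+1)=s+1$, $a+b=t$ and $|a-b|\le1$. There are at most two of these, so $\tau(1)>t$.

For the upper bound choose an integer $B\ge2$ with $B(B-1)\le n/y\le B(B+1)$. Then $\delta(\lfloor n/B\rfloor,B-1)\ge3$ and $|n/B-yB|\le y$. Hence $\tau(y)+y\le n/B+yB\le\sqrt{4ny+y^2}$.

(b) The bidegree $(\lceil s/2\rceil,1)$ occurs three times in $\G$, and at most one element with $b=1$ is lighter. An element with $b\ge2$ has $a\ge(s-b)/(b+1)$, which makes it heavier when $y\ge s/6+2$.

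(c) Put $y=q/p$ and use the coordinates $(A,B)=(a+1,b+1)$. The line $a+yb=\tau(y)$ contains two different bidegrees of $\G$, hence two of the form $(A,B)$ and $(A+q,B-p)$. Lattice points strictly below the line with both coordinates at least $2$ have product at most $s+2$. Applying this to $(A+1,B-1)$, and using $AB\ge s+1$, gives $A+1\ge B-1$. So $B\le\sqrt n+1$.

For one $k\in\{\lfloor p/2\rfloor,\lceil p/2\rceil\}$ the fractional part of $ky$ lies in $(0,\frac12]$. The point $(A+ky,B-k)$ has product at least $s+1+h$, where $h=k(p-k)y\ge2pq/9$. Rounding its first coordinate down gives $s+2\ge s+1+h-(B-k)/2$. Thus $2h\le B+1\le\sqrt n+2$.
\end{proof}

Table \ref{tab} lists the corners for $s\le35$. Each row is obtained by comparing the linear functions $a+by$ for $(a,b)\in\G$. The least $a$ occurring with a given $b<s$ is $\lfloor s/(b+1)\rfloor$.

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.25}
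\begin{tabular}{r|r|l||r|r|l}
$s$&$\tau(1)$&other corners $(y,\tau(y))$&$s$&$\tau(1)$&other corners $(y,\tau(y))$\\\hline
8&5&none&22&8&$(\frac32,10),(3,14)^*$\\
9&5&$(2,7)^*$&23&8&$(2,12),(4,16)^*$\\
10&5&$(\frac32,\frac{13}2)^*$&24&9&$(2,12),(4,16)^*$\\
11&6&$(2,8)^*$&25&9&$(3,15),(5,18)^*$\\
12&6&$(2,8)^*$&26&9&$(\frac32,11),(3,15),(4,17)^*$\\
13&6&$(\frac32,\frac{15}2),(3,10)^*$&27&9&$(2,13),(5,19)^*$\\
14&6&$(2,9)^*$&28&9&$(\frac32,\frac{23}2),(3,16),(4,18)^*$\\
15&7&$(3,11)^*$&29&10&$(3,16),(5,20)^*$\\
16&7&$(2,10)$&30&10&$(2,14),(5,20)^*$\\
17&7&$(2,10),(3,12)^*$&31&10&$(2,14),(4,19)^*,(6,22)^*$\\
18&7&$(\frac32,9),(3,12)^*$&32&10&$(2,14),(3,17),(5,21)^*$\\
19&8&$(\frac52,\frac{23}2)^*,(4,14)^*$&33&10&$(\frac32,\frac{25}2),(3,17),(6,23)^*$\\
20&8&$(2,11),(3,13)^*$&34&10&$(\frac32,\frac{25}2),(\frac52,16),(4,20),(5,22)^*$\\
21&8&$(2,11),(4,15)^*$&35&11&$(2,15),(3,18),(6,24)^*$
\end{tabular}
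\medskip
\caption{Corners of $\tau$. Those marked $*$ are not admissible.}\label{tab}
\end{table}

\subsection{Lower bounds for degrees in symbolic powers}
Let $W$ be a finite dimensional space of holomorphic functions on a connected open subset of $\mathbb C^2$. Call $W$ \emph{$(s,m)$-singular} if, for any $s$ points, some nonzero element of $W$ has multiplicity at least $m$ at all of them. This means that the maximal minors of a jet matrix vanish identically. So it can be tested on any smaller open set, and it survives changes of coordinates, enlarging $W$, and limits of bases. If $I^{(m)}_{(i,j)}\ne0$ for very general points, then $R_{(i,j)}$ is $(s,m)$-singular.

The degenerations in the next proof are due to OpenAI \cite{O1,O2}, and the first conclusion is essentially known; see \cite{Br,It,Te}. What we add is the finer count giving the second conclusion.

\begin{proposition}\label{node}
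Let $B\ge0$ and $1<e\le s$ be real. Let $W$ be an $(s,m)$-singular space of functions of $u,v$ near the origin. Assume each nonzero element of $W$ can be written as $(uv)^lg$ with
\[
\ord g(u,0)+\ord g(0,v)\le B-le .
\]
Then $B\ge m\sqrt{es}$. If also $m\ge7$, $s\ge10^4$ and $8\le e\le s/20$, then $B\ge(m+\frac18)\sqrt{es}$.
\end{proposition}

\begin{proof}
Take $\sigma>B/m$ and write $\sigma=c+(1-\theta)e$ with $c\in\mathbb Z$ and $0<\theta\le1/e$. We choose $\sigma$ so that $\theta$ is irrational, which excludes only countably many values. Give $u$ and $v$ the weights $1/\theta$ and $1/(1-\theta)$. The lowest term of $g$ has weight at most $B-le$, and $t=uv$ has weight at least $e$. So the lowest term of any element of $W$ is one of the monomials
\[
u^kt^{\,l+\max(0,-k)},\qquad l\ge0,\quad -(1-\theta)(B-le)\le k\le\theta(B-le).
\]
Rescaling $u$ and $v$ by their weights shows that the span of these monomials is $(s,m)$-singular. For fixed $k$ the allowed $l$ form an initial segment. So substituting $t=1+\varepsilon T$ and letting $\varepsilon\to0$ replaces the span by that of the $u^kT^l$. Finally put $T=u^cz$. We conclude that the monomials
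\[
u^kz^l,\qquad l\ge0,\quad k_0+l\sigma\le k\le k_0+l\sigma+B-le,
\]
where $k_0=-(1-\theta)B$, span an $(s,m)$-singular space.

Choose general $u_1,\dots,u_s$ and a nonzero element $\sum u^kf_k(z)$ of this space with multiplicity at least $m$ at each $(u_i,1)$. Let $h$ be the least order of the $f_k$ at $z=1$, and put $\nu=m-h$. A nonzero $f_k$ has at least $h+1$ terms, so $k$ lies in
\[
J=\bigcup_{l\ge0}\,[\,k_0+(l+h)\sigma,\ k_0+l\sigma+B-le\,].
\]
The $l$th interval is empty or has length less than $\nu\sigma-le$, so $\nu\ge1$. The coefficient of $(z-1)^h$ is a nonzero Laurent polynomial in $u$, with exponents in $J$, vanishing to order $\nu$ at every $u_i$. By the Wronskian criterion, each general point imposes the maximal possible number of conditions. Hence $J$ contains more than $\nu s$ integers.

If $\sigma\le e$, then $J$ is its first interval, of length less than $\nu s$, which is impossible. So $\sigma>e$, and $J$ lies in an interval of length less than $\nu\sigma^2/e$. Therefore $\sigma^2>es$. Letting $\sigma$ decrease to $B/m$ proves the first claim.

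For the second we count the gaps in $J$. Since $\sigma>e$, the part of $J$ in the window $[k_0+(l+h)\sigma,\,k_0+(l+h+1)\sigma)$ lies in the initial segment of length $\phi(l)=\min\{\sigma,\max(0,\nu\sigma-le)\}$. These segments form at most $\sigma/e+2$ intervals. Their total length is at most $\sigma+\int_0^\infty\phi=\sigma+(\nu-\frac12)\sigma^2/e$. Thus
\[
\nu s<(\nu-\tfrac12)\sigma^2/e+\sigma+\sigma/e+2 .
\]
If $B<(m+\frac18)\sqrt{es}$, we can take $\sigma<(1+\frac1{8m})\sqrt{es}$. Then $\sigma^2/e<(1+0.26/m)s$, so the first term on the right is less than $(\nu-0.24)s$. The others are at most $0.228s$, $0.004s$ and $0.001s$. This is a contradiction.
\end{proof}

\begin{corollary}\label{nagata}
Let $y=q/p$ with $2\le p\le q$ and $2pq\le s$, and suppose $I^{(m)}_{(i,j)}\neq0$. Then $i+yj\ge m\sqrt{2sy}$. If $m\ge7$, $s\ge10^4$ and $2pq\le s/20$, then $i+yj\ge(m+\frac18)\sqrt{2sy}$.
\end{corollary}

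\begin{proof}
Choose an irreducible curve $\{F=0\}$ of bidegree $(q,p)$ with a node, and local coordinates in which $F=uv$. Write each form of bidegree $(i,j)$ as $F^lg$ with $g$ prime to $F$. B\'ezout's theorem gives the hypothesis of Proposition \ref{node} with $B=pi+qj$ and $e=2pq$.
\end{proof}

The multiplicities of a curve at very general points can be permuted. So a class $(a,b;c)$ with nonnegative entries is nef as soon as it meets every effective $(i,j;m)$ nonnegatively. In particular $(y,1;\sqrt{2y/s})$ is nef for admissible $y$. For other $y$ we use the next two lemmas.

\begin{lemma}\label{xu}
If $I^{(m)}_{(i,j)}\ne0$ and $1\le y\le s/2$, then $i+yj\ge m\sqrt{2(s-1)y}$.
\end{lemma}

\begin{proof}
It suffices to show that $i+yj\ge(M/s)\sqrt{2(s-1)y}$ for an irreducible curve of bidegree $(i,j)$ whose multiplicities at $Z$ sum to $M$. This is clear for $M\le1$. Otherwise let $m_1,\dots,m_l$ be the nonzero multiplicities. Xu's inequality \cite[Lemma 1]{Xu} says that $2ij\ge\sum m_k^2-\min m_k$. So $2ij\ge M(M-1)/l\ge M^2(s-1)/s^2$. Now use $i+yj\ge2\sqrt{yij}$.
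\end{proof}

\begin{lemma}\label{special}
The following classes are nef:
\begin{itemize}
\item $(2,1;\frac69)$ for $s=9$, and $(3,1;\frac{10}{17})$ for $s=17$;
\item $(2,1;\sqrt{2/7})$ for $s=14$, and $(3,1;\sqrt{3/11})$ for $s=22$;
\item $(6-2\sqrt5,1;1-\frac1{\sqrt5})$ and $(\frac32,1;\frac1{\sqrt5}+\frac1{10})$ for $s=10$.
\end{itemize}
\end{lemma}

\begin{proof}
The first two have the form $(q,1;k/s)$ with $k\le s$ and $k^2\le2qs$, and we use Harbourne's argument \cite{Ha2}. Specialize to a chain of infinitely near points, the first $k$ of which lie on a smooth curve of bidegree $(q,1)$. The class becomes a nonnegative combination of the proper transform of that curve and the curves $E_l-E_{l+1}$, and it meets each of them nonnegatively.

Now let $s$ be even. The pencils $|H|$ and $|(s/2,1;1)|$ give a second birational morphism $X\to\popo$, contracting the curves $H-E_k$. This construction is an involution on configurations, so the new points are again very general. Hence
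\[
(a,b;c)\longmapsto(a+sb/2-sc,\ b;\ b-c)
\]
preserves nefness (compare \cite{DR}). For $s=10$ it takes the nef class $(1,1;1/\sqrt5)$ to the first listed class, and the second is a convex combination of these two.

For $s=14$ and $22$ it takes the listed classes to multiples of $(a,b;1)$, where $ab=s/2$ and $(a,b)$ is approximately $(3.26,2.15)$ and $(5.26,2.09)$. We show that $(a,b;1)$ is nef whenever $ab=s/2$, $a\ge3$ and $b\ge2$.

Suppose $R_{(i,j)}$ is $(s,m)$-singular. Use affine coordinates $u,v$ of degrees $b,a$, and split the monomials into those of degree at most $\beta=(bi+aj)/2$ and the rest. One of the two parts spans an $(s/2,m)$-singular space, by Dumnicki's cutting argument \cite{Du}. Indeed, scale half of the points by $(\varepsilon^b,\varepsilon^a)$ and the other half by its inverse; after rescaling rows and columns, the jet matrix becomes block diagonal as $\varepsilon\to0$. Inverting $u$ and $v$ if necessary, we see that the polynomials of degree at most $\beta$ form an $(s/2,m)$-singular space.

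The nodal cubic $v^2-u^2(u+1)$ has degree $f=\max(2a,3b)\le ab$. On its parametrization $(t^2-1,t^3-t)$, a polynomial of degree $\beta'$ has degree at most $\beta'f/(ab)$ in $t$. So Proposition \ref{node} applies to $s/2$ points with $B=\beta f/(ab)$ and $e=f^2/(ab)\le s/2$. It gives $\beta\ge mab$, that is, $bi+aj\ge sm$.
\end{proof}

Put $\lambda_{10}=13/(2+4\sqrt5)$, $\lambda_{14}=9/\sqrt{56}$, and $\lambda_s=\mu_s$ for all other $s\ge8$.

\begin{proposition}\label{corner}
If $I^{(m)}_{(i,j)}\ne0$, then $i+yj\ge m\tau(y)/\lambda_s$ for every corner $y$.
\end{proposition}

\begin{proof}
For admissible corners this follows from Corollary \ref{nagata}. For the others, Lemma \ref{xu} suffices provided that
\[
\tau(y)^2/y\le(1-1/s)\,\tau(y')^2/y'\quad\text{for some admissible }y'.\tag{$**$}
\]
In Table \ref{tab}, every marked corner satisfies $(**)$ with an unmarked corner $y'$ of the same row, except when $s=9,10,14,17,22$. For these five corners Lemma \ref{special} gives $(i+yj)/m\ge6$, $1+2\sqrt5$, $\sqrt{56}$, $10$, $\sqrt{132}$ respectively. This is enough, since $\mu_9=5/\sqrt{18}$, $\mu_{17}\ge10/\sqrt{68}$ and $\mu_{22}\ge20/\sqrt{264}$.

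Let $s\ge36$. By Lemma \ref{tau}(c), a corner that is not admissible is an integer $y>s/8$. We verify $(**)$ with $y'=1$. If $y=5$, then $s\le39$, so $\tau(5)\le23$ (use the bidegree $(13,2)$), while $\tau(1)\ge11$. If $y\ge6$, Lemma \ref{tau}(a) gives
\[
\frac{\tau(y)}{\sqrt y}\le2\sqrt n+\frac{3}{2\sqrt n}-\sqrt6\le2\sqrt n-2-\frac1{\sqrt n}\le\sqrt{1-1/s}\;\tau(1).\qedhere
\]
\end{proof}

\section{Containment results for general points of $\popo$}\label{sect3}

\subsection{Equality of $I^{(r)}$ and $I^r$ in given bidegrees}
We begin with $s\ge8$ very general complex points. The following lemma is a variant of Birch's partition argument \cite{Bi}.

\begin{lemma}\label{birch}
Suppose $\xi\in\mathbb R^2$ satisfies $w(\xi)\ge\tau(w)$ for all weights $w$. Then there are pairwise disjoint subsets $\{A_k,B_k\}$ of $\G$, $k=1,2,3$, and points
\[
\xi_k=(1-\theta_k)A_k+\theta_kB_k\le\xi,\qquad 0\le\theta_k<1.
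\]
For each $k$, either $A_k=B_k$ or the coordinates of $B_k-A_k$ have opposite signs.
\end{lemma}

\begin{proof}
Elements of $\G$ with a coordinate greater than $s$ do not affect $\tau$, and we discard them. Each element $A\le\xi$ gives a subset with $A_k=B_k=A$. So we may assume there are exactly $3-l$ such elements, with $l\ge1$.

Put $w_t=(1-t,t)$ for $0\le t\le1$. Call an element \emph{left} if only its first coordinate is at most that of $\xi$, and \emph{right} if only its second is. A left element $A$ has $w_t(A)\le w_t(\xi)$ exactly for $t\le t_A$, for some $t_A<1$. A right element $B$ has $w_t(B)\le w_t(\xi)$ exactly for $t\ge t_B$, for some $t_B>0$. Taking $t=0$ and $t=1$ shows that there are at least $l$ elements of each kind.

For $1\le k\le l$, let $A_k$ have the $k$th largest $t_A$, and let $B_k$ have the $(l+1-k)$th smallest $t_B$. If $t_{A_k}<t<t_{B_k}$, then at most $(3-l)+(k-1)+(l-k)=2$ elements have $w_t$-weight at most $w_t(\xi)$, contrary to hypothesis. So $t_{B_k}\le t_{A_k}$, and both elements have $w_t$-weight at most $w_t(\xi)$ for some $t>0$. Take $\xi_k$ to be the point of $[A_k,B_k]$ with the same first coordinate as $\xi$.
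\end{proof}

\begin{theorem}\label{equal}
Let $\kappa=\min(r,4)$ and $i,j\ge r+\kappa$. Suppose that $i+yj$ and $j+yi$ are at least $r\tau(y)+\kappa(1+y)$ at every corner $y$. Then $I^{(r)}_{(i,j)}=(I^r)_{(i,j)}$.
\end{theorem}

\begin{proof}
Put $\xi=(i-\kappa,j-\kappa)/r$. The function $\tau(y)$ is convex between corners and has final slope $1$. So the hypotheses and symmetry give $w(\xi)\ge\tau(w)$ for all $w$, and Lemma \ref{birch} applies. In particular $\xi\in N$, so for $r\le4$ we are done by Lemma \ref{reg}. Assume $r\ge5$.

For $k=1,2,3$ and $l\ge0$ put
\[
S_k(l)=lA_k+\lfloor(l+1)\theta_k\rfloor(B_k-A_k).
\]
Then $S_k(0)=0$, each increment $S_k(l+1)-S_k(l)$ is $A_k$ or $B_k$, and the point $(l+1)\xi_k-S_k(l)$ lies on $[A_k,B_k]$. For $\mathbf l=(l_1,l_2,l_3)\in\mathbb N^3$ set
\[
\ell=r-l_1-l_2-l_3,\qquad d(\mathbf l)=(i,j)-\sum_kS_k(l_k),\qquad G(\mathbf l)=(d(\mathbf l);\ell),
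\]
and let $\eta_k=(l_k+1)\xi_k-S_k(l_k)\in[A_k,B_k]$.

\emph{Claim 1. If $\ell\ge3$, then $d(\mathbf l)\in\ell N+(4,4)$ and $H^1(X,G(\mathbf l))=0$.}
Since $\xi\ge\xi_k$,
\[
d(\mathbf l)\ge(4,4)+\eta_1+\eta_2+\eta_3+(\ell-3)\xi ,
\]
which gives the first assertion. Let $s$ be odd. Every element $D$ of $\G$ except one has $(D;1)\cdot\Gamma\ge0$, and that one gives $-1$. So $(\eta_k;1)\cdot\Gamma\ge-1$, and the inequality $w(\xi)\ge\tau(w)$ for $w=(1,\frac{s-1}2)$ gives $(\xi;1)\cdot\Gamma\ge0$. Hence $G(\mathbf l)\cdot\Gamma\ge0$, and likewise for $\Gamma'$. Lemma \ref{van} now applies.

\emph{Claim 2. If $\ell\ge2$, then $H^2(X,G(\mathbf l))=0$.}
Here $d(\mathbf l)\ge\eta_1+\eta_2+(\eta_3-\xi_3)$. The last term is a multiple of $B_3-A_3$, so it has a nonnegative coordinate. The same is then true of $d(\mathbf l)$.

We prove by induction on $\ell\ge4$ that $H^0(X,G(\mathbf l))\subseteq I^\ell$. The case $\mathbf l=0$ is the theorem. For $\ell=4$ use Claim 1 and Lemma \ref{reg}.

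Let $\ell\ge5$. The increments $D_k=S_k(l_k+1)-S_k(l_k)$ are distinct elements of $\G$. By Lemma \ref{bpf} there are forms $F_k\in I_{D_k}$ whose curves $C_k$ have no common point on $X$, so their Koszul complex on $X$ is exact. Write $G=G(\mathbf l)$. Subtracting $C_k$ from $G$ increases $l_k$ by one. So the claims give
\[
H^1(X,G-C_k-C_{k'})=0\quad(k\ne k'),\qquad H^2(X,G-C_1-C_2-C_3)=0.
\]
Therefore $H^0(X,G)=\sum_kF_kH^0(X,G-C_k)\subseteq I\cdot I^{\ell-1}$.
\end{proof}

For small $s$ we can do with less room. We use the fact, valid in every characteristic, that $H^1(X,G)=0$ if $-K_X$ is effective, $G$ is nef and $-K_X\cdot G\ge2$ \cite[Theorem III.1]{Ha1}.

\begin{proposition}\label{small}
The equality $I^{(r)}_{(i,j)}=(I^r)_{(i,j)}$ holds in the following cases:
\begin{itemize}
\item[(a)] $s=2c\in\{4,6,8\}$ and $i+j\ge(c+1)r+c-2$;
\item[(b)] $s=7$, $i+2j>6r$ and $2i+j>6r$.
\end{itemize}
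For $s=4$ this holds for general points over any algebraically closed field.
\end{proposition}

\begin{proof}
Use induction on $r$. By symmetry and Lemma \ref{thin} we may assume $i\ge j>r\ge2$. Put $G=(i,j;r)$.

(a) The classes $A=(c,1;1)$ and $A'=(1,c;1)$ are base point free pencils, and $G-A$ satisfies the hypothesis for $r-1$. By the base point free pencil trick it is enough to show that $H^1(X,G-2A)=0$, where $G-2A=(i-2c,j-2;r-2)$.

If $r\ge3$, the hypothesis gives $i-2c\ge r-2$. So $G-2A$ is a nonnegative combination of $A,A',H,V$ of anticanonical degree at least $2$, and $H^1$ vanishes. If $r=2$, then $i-2c\ge-1$ and $H^1$ vanishes, unless $c=4$ and $(i,j)=(6,6)$. That case follows from Lemma \ref{reg}.

(b) Put $C=(2,2;1)$ and $\Gamma=(3,1;1)$. We have $i\ge2r+1$ and $2i+j\ge6r+2$, so $G-C$ and $G-\Gamma$ satisfy the hypothesis for $r-1$. By Lemma \ref{bpf}, two general members of $|C|$ and the curve $\Gamma$ have no common point. So it suffices to show that
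\[
H^1(X,G-2C)=H^1(X,G-C-\Gamma)=H^2(X,G-2C-\Gamma)=0 .
\]
The last group vanishes because $i\ge6$ or $j\ge4$. The first two classes are $(i-4,j-4;r-2)$ and $(i-5,j-3;r-2)$. For $r=2$ their entries are at least $-1$.

Let $r\ge3$. If the first two entries of such a class are at least $r-2$, it is a nonnegative combination of the nef classes $(4,1;1)$, $C$, $(1,4;1)$, $H$ and $V$. Then $H^1$ vanishes, since $X$ is a del Pezzo surface. The only other case is $G-2C$ with $j=r+1$. There $i\ge4r-1$ and
\[
G-2C=(r-3)(4,1;1)+(i-4r+1)H+\textstyle\sum_k(H-E_k).
\]
This is a nef class plus disjoint rational curves, each meeting $G-2C$ in degree $-1$. So $H^1$ vanishes again.
\end{proof}

\subsection{Non-equality and non-containment}
The next proof extends the comparison made for $m=2$ in \cite[Section 3.2]{GHVT}. It uses only that $\dim I_{(a,b)}=\delta(a,b)$, so it is valid over any algebraically closed field.

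\begin{proposition}\label{neq}
If $s\ge6$ and $m\ge2$, then $I^{(m)}\ne I^m$.
\end{proposition}

\begin{proof}
For $s=6$ we have $\alpha(I)=4$, and $I^{(2)}_{(3,4)}\ne0$ by counting conditions. So $\alpha(I^{(m)})\le4m-1<\alpha(I^m)$.

Let $s\ge7$. Put $q_1=\lfloor s/2\rfloor$, $q_2=\lfloor s/3\rfloor$, $y=q_1-q_2$ and $\delta_2=\delta(q_2,2)=3q_2+3-s$. If $I_{(a,b)}\ne0$, then $a+yb\ge q_1+y$, and the inequality is strict for $b=0$. This is clear for $b\le2$. For $b=3$ it follows from $2q_2-q_1\le s/4$. For $b\ge4$ it follows from $3q_2-2q_1\le1$, since $a=0$ forces $b\ge s$. So for $d=(m-1)(q_1,1)+(q_2,2)$ we get
\[
(I^m)_d=(I_{(q_1,1)})^{m-1}I_{(q_2,2)} .
\]
This space has dimension at most $\delta_2$ for odd $s$, and at most $m\delta_2$ for even $s$.

For odd $s$, the space $I^{(m)}_d$ contains a copy of $I^{(2)}_{(q_1+q_2,3)}$. The latter has dimension at least $4(q_1+q_2+1)-3s=\delta_2+q_2-1>\delta_2$. For even $s$, counting conditions gives
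\[
\dim I^{(m)}_d\ge(m-1)(q_2+1)+\delta_2>m\delta_2 .\qedhere
\]
\end{proof}

The lower bound for $\rho_a(I)$ comes from base points of the lightest forms. This is in the spirit of the valuative description of $\rho_a$ in \cite{DFMS}.

\begin{proposition}\label{lower}
Consider $s\ge8$ very general complex points. If $1\le y\le\lfloor s/2\rfloor$ and $(a,b;c)$ is nef with $c>0$, then $\rho_a(I)\ge c\,\tau(y)/(a+yb)$.
\end{proposition}

\begin{proof}
Use the weight $(1,y)$. By Lemma \ref{tau}(b), $\tau(y)\le s$. So the forms in $I$ of weight less than $\tau(y)$ have bidegrees in $\G$, and they span a space of dimension at most two. We claim that they have a common zero $Q\notin Z$.

This is clear unless the dimension is two. In that case, by Lemma \ref{bpf}, we need only that the two curves $C_1,C_2$ on $X$ satisfy $C_1\cdot C_2>0$. If they span a pencil, then $C_1\cdot C_2$ is their genus. It is positive, since $(s/2,1)$ and $(1,s/2)$ occur three times in $\G$. Otherwise they have incomparable bidegrees $(a_k,b_k)$ with $\delta=1$, and genera $g_k$. Then
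\[
C_1\cdot C_2=\tfrac12(g_1+g_2)-1+|a_1-a_2||b_1-b_2|,
\]
which vanishes only for $s=5$. This proves the claim.

It follows that a bihomogeneous form in $I^r$ not vanishing at $Q$ has weight at least $r\tau(y)$. There are rational ample classes $(a',b';1)$ arbitrarily close to $(a/c,b/c;1)$. For suitable $m$, the space $I^{(m)}_{(ma',mb')}$ contains a form $f$ with $f(Q)\ne0$. If $r\tau(y)>m(a'+yb')$, then $f^t\in I^{(mt)}\setminus I^{rt}$ for all $t$. Letting $m$ grow and $(a',b')$ tend to $(a/c,b/c)$ gives the bound.
\end{proof}

We can now prove the main results. Recall from \cite[Corollary 1.1]{GHVT} that $\gamma(I)=8/3$ for $s=4$ and $\gamma(I)=24/7$ for $s=6$.

\begin{proof}[Proof of Theorem \ref{thm1}]
The cases $s=1,2,3,5$ are \cite[Theorem 1.2]{GHVT}, and the cases $s\ge6$ are Proposition \ref{neq}.

Let $s=4$. Then $\alpha(I)=3$, and the four $(1,1)$-forms through three of the points multiply to an element of $I^{(3)}$ of degree $8$. Together with $\gamma(I)=8/3$, this gives $\alpha(I^{(m)})=\lceil8m/3\rceil$. If $8m<9r-2$, then $\alpha(I^{(m)})<3r$, so $I^{(m)}\not\subseteq I^r$. If $8m\ge9r-2$, then $m\ge r$ and $\alpha(I^{(m)})\ge3r$, so $I^{(m)}\subseteq I^r$ by Proposition \ref{small}(a). For $m=r$ the condition is $m\le2$.
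\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(b) Apply Proposition \ref{lower} to the nef classes $(y,1;\sqrt{2y/s})$ with $y$ admissible. This gives $\rho_a(I)\ge\mu_s$ for all $s\ge8$. For $s=14$, Lemma \ref{special} allows $y=2$, which gives $\rho_a(I)\ge\lambda_{14}$. For $s=10$, take $y=3/2$ and the class $(6-2\sqrt5,1;1-1/\sqrt5)$ to get $\rho_a(I)>1.1866$.

Conversely, let $m\ge\lambda_s(r+4)$ and $I^{(m)}_{(i,j)}\ne0$. We show that $I^{(m)}_{(i,j)}\subseteq I^r$. By Lemma \ref{thin} we may assume $i,j>m\ge r+4$. At each corner, Proposition \ref{corner} gives
\[
i+yj\ge(r+4)\tau(y)\ge r\tau(y)+4(1+y),
\]
and likewise with $i$ and $j$ exchanged. So Theorem \ref{equal} applies. Hence $\rho_a(I)\le\lambda_s$, and $\lambda_{10}<1.1879$.

(c) Let $m\ge\mu_sr$ with $r\ge2$, and let $I^{(m)}_{(i,j)}\ne0$. We may assume $i,j>m$. Since $\mu_s>7/5$, we have $i,j\ge r+\kappa$, where $\kappa=\min(r,4)$, unless $(m,r)=(6,4)$ and, say, $j=7$.

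In that case Lemma \ref{xu} with $y=18(s-1)/49$ gives $i\ge18(s-1)/7\ge5s/2+3$. So Lemma \ref{reg} applies, with three bidegrees $(\lfloor s/2\rfloor,1)$ and one bidegree $(a,0)$ with $a\ge s-1$.

In the other cases put $\Delta=(i+yj-r\tau(y))/\sqrt y$. By Theorem \ref{equal} and symmetry, it suffices to show that $\Delta\ge\kappa(\sqrt y+1/\sqrt y)$ at each corner. Recall that $y\le s/6+2$. If $m\ge3r/2$, Lemmas \ref{tau} and \ref{xu} give
\[
\Delta\ge r\big(\tfrac32\sqrt{2s-2}-\sqrt{4n+y}+\sqrt y\big)\ge r(\sqrt y+1),
\]
as required.

Otherwise $7/5<m/r<3/2$, which forces $r\ge7$. By Lemma \ref{tau},
\[
\tau(y)/\sqrt y\le2\sqrt n-0.89\sqrt y,\qquad m\sqrt{2s-2}\ge r(2\sqrt n-2.01).
\]
If $y\ge49$, Lemma \ref{xu} gives $\Delta\ge7(0.89\sqrt y-2.01)\ge4\sqrt y+1$, which suffices.

If $y\le49$, then by Lemma \ref{tau}(c) we can write $y=q/p$ with $2\le p\le q$ and $2pq\le s/20$. So $m\sqrt{2sy}\ge r\tau(y)$, and the second part of Corollary \ref{nagata} applies. As $\sqrt{2s}/8>17$, we get
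\[
\Delta\ge17+7\max\{0,\ 0.89\sqrt y-2.01\}.
\]
This is at least $4(\sqrt y+1/\sqrt y)$, as one sees by treating $y\le16$ and $y\ge16$ separately. Thus $I^{(m)}\subseteq I^r$, and $\mu_s\le\rho_a(I)\le\rho(I)\le\mu_s$.

(a) For $s=4$ use Theorem \ref{thm1}. For $s=6$ we have $\rho_a(I)\ge\alpha(I)/\gamma(I)=7/6$. If $m>7r/6$, then $\alpha(I^{(m)})>4r$, and Proposition \ref{small}(a) gives the containment.

For $s=7$ and $8$ we use induction on $r$. Dividing a form by an element of $I$ vanishing simply at each point replaces $(m,r)$ by $(m-1,r-1)$, and this only increases $m/r$. So we need only consider forms $f\in I^{(m)}_{(i,j)}$ with no such factor.

For $s=8$ we have $\rho_a(I)\ge\mu_8=5/4$. Let $m>5r/4$. The points are very general on the elliptic curve of bidegree $(2,2)$ through them, and $f$ does not vanish on this curve. So $i+j\ge4m+1\ge5r+2$, and Proposition \ref{small}(a) applies.

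For $s=7$, let $m>39r/35$. As $f$ does not vanish on $\Gamma$, we have $i+3j\ge7m$. The class $(11,8;5)$ is nef, because it meets each exceptional curve listed in \cite[Lemma 2.3.2]{GHVT} nonnegatively. So $8i+11j\ge35m$, and
\[
13(i+2j)=5(i+3j)+(8i+11j)\ge70m>78r .
\]
Likewise $2i+j>6r$, and Proposition \ref{small}(b) applies.

Finally, for $s=7$ the exceptional curves $4H+3V-2E+E_k$ together define a form $P\in I^{(13)}_{(28,21)}$ that is prime to the form $F$ spanning $I_{(3,1)}$. For the weight $(1,2)$, the only forms in $I$ of weight less than $6$ are the scalar multiples of $F$. Reducing modulo $F$ shows that $P^t\notin I^r$ when $70t<6r$. Hence $\rho_a(I)\ge13\cdot6/70=39/35$.
\end{proof}

\end{document}
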